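\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}
\newtheorem{madeflemma}[theo]{Definition/Lemma}
\newtheorem{rmq}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Harr}{\mathcal{H}}
\newcommand{\Garr}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Lad}{\mathcal{L}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lin}[1]{\overline{#1}}

\title{Parallel connections and diameters of oriented matroids}
\author{Claude}
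\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture that the cocircuit graph of an oriented matroid of rank $r$ on $n$ elements has diameter at most $n-r+2$. Our counterexamples are real hyperplane arrangements in general position, and the smallest has rank $41$ and $80$ hyperplanes. They are obtained by deforming parallel connections of copies of a non-Hirsch spindle. We also show that the conjecture is off by a constant factor: the diameter can be as large as $n-r+1+\lfloor \min(r-1,n-r+1)/30\rfloor$.
\end{abstract}

\section{Introduction}

An essential arrangement of $n$ linear hyperplanes in $\R^r$ cuts the unit sphere into cells. The vertices and edges of this decomposition form the \textit{cocircuit graph} of the arrangement. The same definition applies to arrangements of pseudospheres, and hence to all oriented matroids (see \cite{BLSWZ} for background). The graph contains the graph of every region of the arrangement, and walking along one of its edges amounts to performing a pivot. Its diameter has therefore been studied in connection with linear programming, as well as with the problem of reconstructing an oriented matroid from its graph \cite{BFF,Finschi,ADKZ}.

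Let $\Delta(n,r)$ be the largest diameter of the cocircuit graph of an oriented matroid of rank $r$ on $n$ elements. If the oriented matroid is uniform, that is, if the hyperplanes are in general position, then antipodal vertices are at distance exactly $n-r+2$. An old conjecture, which is the subject of the article \cite{ADKZ} by Adler, De Loera, Klee and Zhang, predicts that no two vertices are ever further apart:
\begin{equation}\label{eqconj}
\Delta(n,r)=n-r+2 .
\end{equation}
This is known for $r\leq 3$, for $n-r\leq 4$ and for $n\leq 9$ \cite{BFF,ADKZ}. In general there is a quadratic upper bound, due to Finschi \cite{Finschi} and improved in \cite{ADKZ}.

Equation \eqref{eqconj} resembles the Hirsch conjecture for polytopes, which was disproved by Santos \cite{Santos}. However, a walk in the cocircuit graph is free to leave the region in which it starts, so the failure of the Hirsch conjecture does not settle \eqref{eqconj}. The closest earlier result is in \cite{ADKZ}, where the non-Hirsch polytope of Matschke, Santos and Weibel \cite{MSW} is used to produce two non-antipodal vertices at distance at least $n-r+2$. This reaches the conjectured bound without exceeding it. More recently B\'erczi, Knauer, Montejano and N\'ador \cite{BKMN} used non-Hirsch polyhedra to refute related conjectures, in which the walks are confined to a single polyhedron.

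For polytopes, a violation of the Hirsch bound can be amplified by taking products \cite{KW,Santos}. For arrangements the product is degenerate at infinity, and this creates shortcuts: after a bounded number of steps in one factor, a walk can cross all the other factors at once. To deal with this we use two operations that have analogues in the matroid complexes of Coron \cite{Coron}. The first corresponds to the product of those complexes, which glues arrangements along a common modular flat by the generalized parallel connection of Brylawski \cite{Brylawski}. For us that flat is the hyperplane at infinity. The second is the extension by one variable and two hyperplanes, which plays in \cite{Coron} the role of a bivalent internal vertex in a Kontsevich graph. We use a deformed version of such extensions to keep short walks away from the flat along which we have glued. Only these geometric operations are needed, and not the differential algebra built from them.

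In Section \ref{secspindle} we recall the spindle of \cite{Santos,MSW} and put it in a convenient position. In Section \ref{secgeo} we introduce marked arrangements, their products, and their depth, which measures the cost of reaching infinity. In Section \ref{seccomb} we turn depth into a lower bound on distances. Theorem \ref{theosmall} then gives a uniform arrangement of $80$ hyperplanes in $\R^{41}$ whose cocircuit graph has diameter at least $42$, whereas \eqref{eqconj} predicts $41$.

In Section \ref{secguards} we show how to make the depth of a product proportional to its number of factors. In Section \ref{secdiam} we deduce our main result, Theorem \ref{theomain}, which gives the inequality
\begin{equation*}
\Delta(n,r)\;\geq\; n-r+1+\left\lfloor \frac{\min(r-1,\,n-r+1)}{30}\right\rfloor ,
\end{equation*}
again with uniform realizable examples. Thus \eqref{eqconj} fails whenever $r\geq 61$ and $n-r\geq 59$, and it cannot be repaired by an error term of size $o(n)$.

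\section{The spindles of Santos}\label{secspindle}

A \textit{spindle} is a polytope with two distinguished vertices such that every facet contains exactly one of them. Its \textit{length} is the distance between these two vertices in the graph of the polytope. The next two theorems are the only non-elementary results that we use. The second is stated in \cite{MSW} in the polar language of prismatoids.

\begin{theo}[\cite{Santos}]
If there is a spindle of dimension $d$ with $N$ facets and length $\ell$, then there is a spindle of dimension $N-d$ with $2N-2d$ facets and length at least $\ell+N-2d$.
\end{theo}

\begin{theo}[\cite{MSW}]
There is a spindle of dimension $5$ with $25$ facets and length $6$.
\end{theo}

Together they give a spindle of dimension $20$ with $40$ facets and length at least $21$. Each of its distinguished vertices lies on at least $20$ facets, hence on exactly $20$.

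For an affine function $h$ on $\R^d$ we write $\lin{h}$ for its linear part. Its \textit{homogenization} is the linear form $(t,z)\mapsto t\,h(0)+\lin{h}(z)$ on $\R\times\R^d$. A family of at least $r$ linear forms on $\R^r$ is \textit{uniform} if any $r$ of them are linearly independent. Uniform families are dense among all families of a given size.

\begin{lemma}\label{lemmaspindle}
There are affine functions $s_1,\ldots,s_{40}$ on $\R^{20}$ with the following properties.
\begin{enumerate}[label={\roman*)}]
\item Their homogenizations form a uniform family.
\item The inequalities $s_e\geq 0$ define the facets of a spindle $P$ of length at least $21$.
\item For every nonzero $z\in\R^{20}$ there are at least two indices $e$ with $\lin{s}_e(z)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be the spindle obtained above. We first move the constant terms of its facet inequalities slightly, so that no $21$ of the hyperplanes have a common point. We get a simple polytope $P_1$. It is again a spindle, since the two distinguished vertices of $P_0$ are simple.

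A vertex of $P_1$ is defined by $20$ equations with independent linear parts. If the perturbation is small enough, the unperturbed equations define a vertex of $P_0$. Adjacent vertices of $P_1$ share $19$ equations, so they give equal or adjacent vertices of $P_0$. Hence $P_1$ has length at least $21$. The combinatorial type of a simple polytope is stable under small changes of its facet inequalities, so a second perturbation achieves i) and ii).

To obtain iii) we change the affine chart. Let $f_1,\ldots,f_{40}$ be the homogenizations. The image of the injective map $(f_e)_e:\R^{21}\to\R^{40}$ can be written
\[
L=\Bigl\{c\in\R^{40}\;\Big|\;\sum_e c_ea_e=0\Bigr\}
\]
for some vectors $a_e\in\R^{19}$. By i), every nonzero element of $L$ has at least $20$ nonzero coordinates. In particular any two of the $a_e$ are linearly independent. Using the Euclidean norm, put
\[
g\coloneqq\sum_e\lVert a_e\rVert\, f_e .
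\]

We claim that $g(\xi)>0$ whenever $\xi\neq0$ and at most one of the numbers $c_e=f_e(\xi)$ is negative. This is clear if none is negative. If $c_j$ is the only negative one, then at least $19$ of the others are positive, and the strict triangle inequality gives
\[
-c_j\lVert a_j\rVert=\Bigl\lVert\sum_{e\neq j}c_ea_e\Bigr\rVert<\sum_{e\neq j}c_e\lVert a_e\rVert ,
\]
which proves the claim.

Let $s_e$ be the restriction of $f_e$ to the affine space $\{g=1\}\simeq\R^{20}$. Since $g$ is positive on the nonzero points of the cone over our spindle, the inequalities $s_e\geq0$ define a projectively equivalent polytope. So i) and ii) still hold. The linear part of $s_e$ is the restriction of $f_e$ to $\ker g$, and iii) follows from the claim.
\end{proof}

We fix such functions for the rest of the article, and we denote by $p_{\Sp}$ and $q_{\Sp}$ the distinguished vertices of $P$.

\section{The geometry}\label{secgeo}

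We will build our examples in affine space and homogenize them at the end. The objects to be glued are the following.

\begin{madef}[Marked arrangement]
A \textit{marked arrangement} $\Harr$ in $\R^d$ is a finite family $(h_e)_{e\in E}$ of affine functions, together with two points $p,q\in\R^d$, such that:
\begin{enumerate}[label={\roman*)}]
\item at each of $p$ and $q$ exactly $d$ of the functions vanish, and their linear parts are independent;
\item we have $h_e(p)h_e(q)\leq0$ for all $e\in E$.
\end{enumerate}
It is \textit{simple} if the functions vanishing at any given point of $\R^d$ have independent linear parts.
\end{madef}

For $e\in E$ let $C_e\subset\R$ be the convex cone generated by $h_e(p)$ and $h_e(q)$. It is one of the closed sets $\{0\}$, $\R_{\geq0}$, $\R_{\leq0}$ and $\R$. Along a path from $p$ to $q$ on which the sign of $h_e$ varies monotonically, the values of $h_e$ stay in $C_e$.

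\begin{madef}[Depth]
A vector $z\in\R^d$ \textit{violates} $e\in E$ if $\lin{h}_e(z)\notin C_e$. The \textit{depth} of $\Harr$ is the smallest number of elements violated by a nonzero vector.
\end{madef}

\begin{ex}\label{exspindle}
The functions $s_e$ and the points $p_{\Sp},q_{\Sp}$ form a marked arrangement $\Sp$ in $\R^{20}$, all of whose cones equal $\R_{\geq 0}$. By Lemma \ref{lemmaspindle} it is simple and has depth at least $2$.
\end{ex}

\begin{ex}\label{exladder}
For an integer $b\geq0$, the \textit{ladder} $\Lad_b$ consists of the $b+1$ functions $x,x-1,\ldots,x-b$ on $\R$, with marked points $0$ and $b$. It is simple. A negative vector violates the function $x$ and a positive one violates $x-b$, so the depth is at least $1$.
\end{ex}

\begin{madef}[Product]
Let $\Harr_1$ and $\Harr_2$ be marked arrangements in $\R^{d_1}$ and $\R^{d_2}$. Their \textit{product} $\Harr_1\times\Harr_2$ consists of the pullbacks of all their functions to $\R^{d_1}\times\R^{d_2}$, with marked points $(p_1,p_2)$ and $(q_1,q_2)$.
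\end{madef}

The product is a marked arrangement, and it is simple if both factors are. If one homogenizes and adjoins the hyperplane at infinity, it becomes the parallel connection of the factors along that hyperplane. In the terminology of \cite{Coron} this is the pushout along an atom. The elements violated by $(z_1,z_2)$ are those violated by $z_1$ and those violated by $z_2$, and the zero vector violates nothing. Therefore
\begin{equation}\label{eqdepth}
\depth(\Harr_1\times\Harr_2)=\min(\depth\Harr_1,\depth\Harr_2).
\end{equation}

\begin{rmq}\label{rmqcollapse}
Consider an unbounded edge in the first factor of $\Sp^k$, with $k\geq2$. Its endpoint at infinity lies on every hyperplane of the other $k-1$ factors. In the homogenized arrangement, a walk can therefore go to this endpoint and return to an arbitrary vertex of those factors in two steps. In a perturbation of $\Sp^k$ the product structure gives us no control near such points, so we will arrange for short walks never to reach them.
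\end{rmq}

We will need to recognize copies of $\Sp$ inside arrangements which are not products.

\begin{madef}[Rigid copy]\label{defrigid}
Let $\Harr=((h_e)_{e\in E},p,q)$ be a marked arrangement in $\R^d$. A \textit{copy of $\Sp$} in $\Harr$ is a subset $E'\subset E$, together with a linear map $\pi:\R^d\to\R^{20}$, such that the functions indexed by $E'$ are $s_1\circ\pi,\ldots,s_{40}\circ\pi$, and such that $\pi(p)=p_{\Sp}$ and $\pi(q)=q_{\Sp}$.

The copy is \textit{rigid} if the following holds: whenever a subset $Z\subset E$ of cardinality $d$ has a common zero $x\in\R^d$ with $\pi(x)\in P$, we have $|Z\cap E'|=20$.
\end{madef}

\begin{ex}\label{exrigid}
Both factors of $\Sp\times\Sp$ are rigid copies. Indeed, among $40$ functions with a common zero, at most $20$ come from each factor.
\end{ex}

\section{The combinatorics}\label{seccomb}

Let $(f_e)_{e\in E}$ be a uniform family of $n$ linear forms on $\R^r$, with $n\geq r\geq2$. It defines a uniform oriented matroid of rank $r$. A \textit{cocircuit} is the sign vector
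\[
X=(\sgn f_e(\xi))_{e\in E}\in\{-1,0,1\}^E
\]
of a unit vector $\xi$ at which $r-1$ of the forms vanish. The cocircuits are the vertices of the cocircuit graph.

An edge of this graph lies on exactly $r-2$ hyperplanes. Each of its endpoints lies on one further hyperplane, and these two hyperplanes are different. Consequently, adjacent cocircuits differ in exactly two coordinates: one passes from $0$ to $\pm1$, and the other from $\pm1$ to $0$. This lets us distribute the length of a walk among the hyperplanes, in the manner of the classical non-revisiting arguments \cite{KW,ADKZ}.

\begin{madeflemma}[Waste]\label{lemmawaste}
Let $X=X_0,X_1,\ldots,X_\ell=Y$ be a walk in the cocircuit graph. The \textit{waste} of $e\in E$ is
\[
w_e\coloneqq\frac12\Bigl(\sum_{i=1}^{\ell}|X_i(e)-X_{i-1}(e)|-|Y(e)-X(e)|\Bigr).
\]
It is a nonnegative integer, which is zero if and only if the sequence $(X_i(e))_i$ is monotone. Moreover we have
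\begin{equation}\label{eqwaste}
\ell=\frac12\sum_{e\in E}|Y(e)-X(e)|+\sum_{e\in E}w_e .
\end{equation}
\end{madeflemma}

\begin{proof}
The number $w_e$ is the smaller of the total increase and the total decrease of the sequence $(X_i(e))_i$, which gives the first assertion. Equation \eqref{eqwaste} holds because each step changes exactly two coordinates, each by $1$.
\end{proof}

Now let $\Harr$ be a marked arrangement of $n$ functions in $\R^d$, and put $r=d+1$. Let $X$ and $Y$ be the sign vectors of $p$ and $q$. By condition i) in the definition of a marked arrangement, $X$ and $Y$ are cocircuits of every uniform family close enough to the homogenization of $\Harr$. By condition ii) we have
\begin{equation}\label{eqbaseline}
\frac12\sum_e|Y(e)-X(e)|=\frac12\sum_e\bigl(|X(e)|+|Y(e)|\bigr)=n-d=n-r+1 .
\end{equation}
Thus \eqref{eqconj} predicts a walk from $X$ to $Y$ whose total waste is at most $1$. The next proposition rules this out.

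\begin{prop}\label{propcriterion}
Let $k\geq1$. Assume that $\Harr$ has depth at least $k$ and contains $k$ disjoint rigid copies of $\Sp$. Then, for every uniform family close enough to the homogenization of $\Harr$, the cocircuits $X$ and $Y$ are at distance at least $n-r+1+k$.
\end{prop}

\begin{proof}
Let $(f_e)$ be the homogenization of $\Harr$. If the statement fails, there is a sequence of uniform families $(f_e^\nu)$ converging to $(f_e)$, each admitting a walk from $X$ to $Y$ of length at most $n-r+k$. There are finitely many sequences of sign vectors of bounded length. After passing to a subsequence we may therefore assume that the walk $X_0,\ldots,X_\ell$ does not depend on $\nu$. We may also assume that the unit vector $\xi_i^\nu$ representing $X_i$ converges to a unit vector $\xi_i$.

Let $W\subset E$ be the set of elements with nonzero waste. Equations \eqref{eqwaste} and \eqref{eqbaseline} give $|W|\leq k-1$.

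We first show that the limit walk stays in the affine chart. For $e\notin W$ the sign $X_i(e)$ lies between $X(e)$ and $Y(e)$, so that $f_e^\nu(\xi_i^\nu)\in C_e$. Since $C_e$ is closed, every $\xi_i$ belongs to the convex cone
\[
K\coloneqq\{\xi\in\R\times\R^d\mid f_e(\xi)\in C_e\textrm{ for all }e\notin W\}.
\]
If $(0,z)\in K$ then $z$ violates at most $k-1$ elements, so $z=0$ by the assumption on the depth. The cone $K$ contains $(1,p)$ and $(1,q)$. If it also contained a vector $(-1,z)$, then it would contain $(0,z+p)$ and $(0,z+q)$, which would give $p=-z=q$. This is impossible because $\Harr$ contains a copy of $\Sp$. Hence each $\xi_i$ is a positive multiple of $(1,x_i)$ for some $x_i\in\R^d$.

Since $|W|<k$, one of the rigid copies $(E',\pi)$ is disjoint from $W$. We then have $\pi(x_i)\in P$ for all $i$. Let $Z_i$ be the zero set of $X_i$. It has $d$ elements, and $x_i$ is a common zero of the corresponding functions of $\Harr$. By rigidity we get $|Z_i\cap E'|=20$. As $\Sp$ is simple, $\pi(x_i)$ is a vertex of $P$, and the facets containing it are exactly those indexed by $Z_i\cap E'$. In particular $\pi(x_0)=p_{\Sp}$ and $\pi(x_\ell)=q_{\Sp}$.

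The sets $Z_{i-1}$ and $Z_i$ differ by a single exchange, and their intersections with $E'$ have the same cardinality. This leaves two possibilities at each step.
\begin{itemize}
\item No coordinate in $E'$ changes, and $\pi(x_{i-1})=\pi(x_i)$.
\item Exactly two coordinates in $E'$ change. Then $\pi(x_{i-1})$ and $\pi(x_i)$ are distinct vertices lying on $19$ common facets, so they are adjacent in $P$.
\end{itemize}
Each of the $40$ elements of $E'$ has zero waste, so its coordinate changes exactly once. The second possibility therefore occurs exactly $20$ times. We have found a walk of length $20$ from $p_{\Sp}$ to $q_{\Sp}$ in the graph of $P$, which contradicts Lemma \ref{lemmaspindle}.
\end{proof}

This is already enough to disprove \eqref{eqconj}.

\begin{theo}\label{theosmall}
There is a uniform realizable oriented matroid of rank $41$ on $80$ elements whose cocircuit graph has diameter at least $42$.
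\end{theo}

\begin{proof}
The product $\Sp\times\Sp$ consists of $80$ functions on $\R^{40}$. It has depth at least $2$ by Example \ref{exspindle} and equation \eqref{eqdepth}, and it contains two disjoint rigid copies of $\Sp$ by Example \ref{exrigid}. Proposition \ref{propcriterion} applies with $k=2$ and gives two cocircuits at distance at least $80-41+1+2=42$.
\end{proof}

\section{Additional hyperplanes}\label{secguards}

By equation \eqref{eqdepth}, taking more factors does not increase the depth. One could try to block the way to infinity with hyperplanes having $p$ and $q$ on the same side. Each of these, however, adds one to $n-r$ without forcing any additional step.

We use instead a new variable $y$ and the two functions
\[
u=y,\qquad v=h-y,
\]
where $h$ is positive at $p$ and $q$. We lift $p$ to $\{u=0\}$ and $q$ to $\{v=0\}$. This adds one to $n-r$ and forces one additional step. Moreover, a walk entering the region $\{h<0\}$ makes $u$ or $v$ negative, and so incurs waste. When $h$ does not involve $y$, this is the bivalent extension mentioned in the introduction, and on polytopes it is the wedge construction of Klee and Walkup \cite{KW}.

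The new variables create new directions to infinity, so we perform many extensions at once and let each of them depend slightly on all the variables. Small deformations of products are familiar from \cite{AZ}. To choose ours we use the variation diminishing property of totally positive matrices \cite{Karlin}, of which we reprove the case we need.

Fix $k\geq1$, and let $\Garr$ be a product of $k$ copies of $\Sp$ and of any number of ladders. It is a simple marked arrangement in some $\R^{d'}$, with marked points $p'$ and $q'$. Put
\[
m\coloneqq10k-1,\qquad d\coloneqq d'+m,
\]
and write $y_1,\ldots,y_m$ for the last $m$ coordinates of $\R^d=\R^{d'}\times\R^m$. For a real $m\times d$ matrix $A$ we define linear forms on $\R^d$ by
\[
\lambda_i(z)\coloneqq(-1)^i(Az)_i,\qquad 1\leq i\leq m .
\]

\begin{madeflemma}[Guarded product]
For $\delta\geq0$, the \textit{guarded product} $\Harr_\delta$ consists of the pullbacks to $\R^d$ of the functions of $\Garr$, together with the functions
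\[
u_i\coloneqq y_i,\qquad v_i\coloneqq1-y_i+\delta\lambda_i,\qquad 1\leq i\leq m .
\]
The pair $\{u_i,v_i\}$ is called the $i$-th \textit{guard}. Let $p$ be the point above $p'$ at which all the $u_i$ vanish, and let $q$ be the point above $q'$ at which all the $v_i$ vanish. For fixed $A$ and small enough $\delta$, this is a marked arrangement in which the cones of the $u_i$ and the $v_i$ all equal $\R_{\geq0}$.
\end{madeflemma}

\begin{proof}
For $\delta=0$ this is the product of $\Garr$ with $m$ intervals, with marked points $(p',0,\ldots,0)$ and $(q',1,\ldots,1)$. These points are the solutions of nonsingular linear systems, and no other function vanishes there. They therefore move continuously with $\delta$ and keep their sign vectors.
\end{proof}

We use the same index set $E$ for all the $\Harr_\delta$, and we denote by $(E_1,\pi_1),\ldots,(E_k,\pi_k)$ the $k$ copies of $\Sp$ coming from $\Garr$. We want to choose $A$ so that $\Harr_\delta$ has depth at least $k$ while these copies remain rigid.

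We begin with the depth. Call $A$ \textit{totally positive} if all its minors are strictly positive. Such matrices form an open set, which is nonempty because it contains the matrix $(i^j)_{i,j}$.

\begin{lemma}\label{lemmasigns}
Assume that $A$ is totally positive. Let $z\in\R^d$ have exactly $T\geq1$ nonzero coordinates. If $\lambda_i(z)<0$ for at most $\tau$ indices $i$, then $m\leq T+2\tau$.
\end{lemma}

\begin{proof}
Remove from $1,\ldots,m$ the indices with $\lambda_i(z)<0$. What remains consists of at most $\tau+1$ runs of consecutive integers. Dropping if necessary the first index of each run after the first one, we obtain an increasing sequence of at least $m-2\tau$ indices of alternating parity.

Assume that $m-2\tau\geq T+1$, and let $i_0<\cdots<i_T$ be the first $T+1$ terms of this sequence. The numbers $(-1)^a(Az)_{i_a}$ are then all nonnegative or all nonpositive. Let $B$ be the submatrix of $A$ with rows $i_0,\ldots,i_T$ and with columns given by the support of $z$. Let $M_a>0$ be the minor of $B$ obtained by deleting row $i_a$. The vector $((Az)_{i_a})_a$ is a combination of the columns of $B$, so expanding a vanishing determinant gives
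\[
\sum_{a=0}^{T}(-1)^aM_a\,(Az)_{i_a}=0 .
\]
Hence all the $(Az)_{i_a}$ vanish. Since $B$ has rank $T$ we get $z=0$, a contradiction.
\end{proof}

\begin{prop}\label{propdepth}
If $A$ is totally positive, then $\Harr_\delta$ has depth at least $k$ for all small enough $\delta>0$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of positive numbers $\delta$ tending to $0$, and there are unit vectors $z_\delta$ violating at most $k-1$ elements of $\Harr_\delta$. After passing to a subsequence we may assume that the set $N$ of violated elements is constant, and that $z_\delta$ converges to a unit vector $z$. The cones are closed and do not depend on $\delta$, so every element of $\Harr_0$ violated by $z$ belongs to $N$.

Let $\sigma$ be the number of copies of $\Sp$ in which $z$ has a nonzero component, and let $\sigma'$ be the corresponding number of ladders. Let $\tau$ be the number of guards meeting $N$. Examples \ref{exspindle} and \ref{exladder} give
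\[
2\sigma+\sigma'+\tau\leq|N|\leq k-1 .
\]

Suppose that the $i$-th guard does not meet $N$. Then $\lin{u}_i(z_\delta)$ and $\lin{v}_i(z_\delta)$ are nonnegative. Letting $\delta$ tend to $0$ in these two inequalities gives $y_i(z)=0$. Adding them first gives $\delta\lambda_i(z_\delta)\geq0$. Since $\delta$ is positive, this yields $\lambda_i(z)\geq0$ in the limit.

Thus $z$ has at most $20\sigma+\sigma'+\tau$ nonzero coordinates, and $\lambda_i(z)$ is negative for at most $\tau$ indices. By Lemma \ref{lemmasigns} we have
\[
10k-1=m\leq20\sigma+\sigma'+3\tau\leq10(2\sigma+\sigma'+\tau)\leq10k-10,
\]
which is absurd.
\end{proof}

We now turn to rigidity. The two hyperplanes of a guard are no longer parallel, so there are vertices lying on both of them. Such a vertex could a priori project to the interior of a face of $P$ of positive dimension, and so provide a shortcut. We will see that for generic $A$ this does not happen, because the projection is then very far from $P$.

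Call a subset $Z\subset E$ \textit{admissible} if $|Z|=d$ and the functions of $\Garr$ belonging to $Z$ have independent linear parts. Let $I_Z$ be the set of indices $i$ such that $Z$ contains the whole $i$-th guard. Let $V_Z\subset\R^d$ be the common kernel of the following linear forms:
\begin{itemize}
\item the linear parts of the functions of $\Garr$ belonging to $Z$;
\item the coordinates $y_i$ such that $Z$ meets the $i$-th guard.
\end{itemize}
There are $d-|I_Z|$ such forms and they are independent, so that
\[
\dim V_Z=|I_Z| .
\]
The space $V_Z$ depends neither on $A$ nor on $\delta$. Each of the forms above involves a single factor of $\Harr_0$, so we have $\pi_j(V_Z)\neq0$ whenever $|Z\cap E_j|<20$.

\begin{lemma}\label{lemmageneric}
There is a totally positive matrix $A$ with the following property. For every admissible $Z$, the equations $\lambda_i(w)=-1$ for $i\in I_Z$ have a unique solution $w_Z$ in $V_Z$, and we have $\pi_j(w_Z)\neq0$ for all $j$ such that $|Z\cap E_j|<20$.
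\end{lemma}

\begin{proof}
Fix $Z$. If $I_Z$ is empty then $V_Z=0$, there is no such index $j$, and every matrix will do. Otherwise, choose a nonzero $w\in V_Z$ with $\pi_j(w)\neq0$ for all the relevant $j$. Choose a linear isomorphism $V_Z\to\R^{I_Z}$ sending $w$ to $(-1,\ldots,-1)$. Extending its components to linear forms on $\R^d$ yields a matrix $A$ which satisfies the condition for $Z$.

By Cramer's rule, the condition for $Z$ then holds on a nonempty Zariski open set of matrices. The intersection of these finitely many sets is dense in the usual topology, so it meets the open set of totally positive matrices.
\end{proof}

\begin{prop}\label{proprigid}
Let $A$ be as in Lemma \ref{lemmageneric}. For all small enough $\delta>0$, the copies $(E_j,\pi_j)$ are rigid in $\Harr_\delta$.
\end{prop}

\begin{proof}
Suppose not. There are finitely many choices for $j$ and $Z$, so we can fix an index $j$ and a set $Z\subset E$ with $|Z|=d$ and $|Z\cap E_j|\neq20$ which have the following property: for a sequence of positive numbers $\delta$ tending to $0$, the functions of $\Harr_\delta$ indexed by $Z$ have a common zero $x_\delta$ with $\pi_j(x_\delta)\in P$. Since $\Garr$ is simple, $Z$ is admissible and $|Z\cap E_j|<20$.

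The rescaled point $w=\delta x_\delta$ satisfies the following $d$ linear equations:
\begin{align*}
\lin{h}(w)&=-\delta\,h(0)&&\textrm{for each function $h$ of $\Garr$ belonging to $Z$},\\
y_i(w)&=0&&\textrm{if }u_i\in Z,\\
y_i(w)-\delta\lambda_i(w)&=\delta&&\textrm{if }v_i\in Z\textrm{ and }u_i\notin Z,\\
\lambda_i(w)&=-1&&\textrm{if }i\in I_Z.
\end{align*}
The last line is the equation $u_i+v_i=0$. The coefficients of this system depend continuously on $\delta$. At $\delta=0$ the first three lines define $V_Z$, so by Lemma \ref{lemmageneric} the system is nonsingular there, with solution $w_Z$. It follows that $\delta x_\delta$ converges to $w_Z$.

In particular $\delta\,\pi_j(x_\delta)$ converges to $\pi_j(w_Z)\neq0$. This is impossible, because $\pi_j(x_\delta)$ lies in the bounded set $P$.
\end{proof}

\section{Diameters of cocircuit graphs}\label{secdiam}

We can now prove the main result.

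\begin{theo}\label{theomain}
Let $n\geq r\geq2$. There is a uniform realizable oriented matroid of rank $r$ on $n$ elements whose cocircuit graph has diameter at least
\[
n-r+1+\left\lfloor\frac{\min(r-1,\,n-r+1)}{30}\right\rfloor .
\]
\end{theo}

\begin{proof}
Let $k$ be the integer part in the statement. If $k=0$, equation \eqref{eqwaste} applied to two antipodal cocircuits gives the bound for any uniform family. Assume that $k\geq1$, and put
\[
a\coloneqq r-1-30k\geq0,\qquad b\coloneqq n-r+2-30k\geq1 .
\]
The product
\[
\Garr\coloneqq\Sp^k\times\Lad_b\times(\Lad_0)^a
\]
consists of $40k+b+1+a$ functions in dimension $20k+1+a$. The guarded product $\Harr_\delta$ has $10k-1$ further variables and $20k-2$ further functions. Its dimension is thus $30k+a=r-1$, and its number of functions is $60k+a+b-1=n$.

Choose $A$ as in Lemma \ref{lemmageneric}. By Propositions \ref{propdepth} and \ref{proprigid} we can fix $\delta>0$ such that $\Harr_\delta$ has depth at least $k$ and contains $k$ disjoint rigid copies of $\Sp$. By Proposition \ref{propcriterion}, any uniform family close enough to the homogenization of $\Harr_\delta$ has two cocircuits at distance at least $n-r+1+k$.
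\end{proof}

\begin{ex}
For $n=60k$ and $r=30k+1$ we obtain a diameter of at least $31k$, whereas \eqref{eqconj} predicts $30k+1$.
\end{ex}

\begin{rmq}
For realizable uniform oriented matroids, a superlinear lower bound would also give one for the diameter of polyhedra. Indeed, two non-antipodal vertices lie in a common generic affine chart, where the arrangement is given by affine functions $h_e$. Consider the pointed polyhedron
\[
Q=\{(x,t)\in\R^{r-1}\times\R^E\mid t_e\geq0\textrm{ and }t_e\geq h_e(x)\textrm{ for all }e\},
\]
which has at most $2n$ facets. On a bounded face of $Q$ we have $t_e=\max(0,h_e(x))$ for all $e$. So the projection to $\R^{r-1}$ identifies the vertices and bounded edges of $Q$ with those of the affine arrangement. The distance between our two vertices is therefore at most the diameter of $Q$.
\end{rmq}

Theorem \ref{theomain} does not decide whether $\Delta(n,r)$ is bounded by a constant multiple of $n$. Our construction also spends new dimensions on each additional step, which leaves the following problem open.

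\begin{question}
What is the smallest rank in which \eqref{eqconj} fails? Is there a fixed rank $r$ for which $\Delta(n,r)-n$ is unbounded?
\end{question}

\end{document}
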